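\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\<{\langle}
\def\>{\rangle}
\def\bx{{\boldsymbol x}}
\def\bw{{\boldsymbol w}}
\def\be{{\boldsymbol e}}
\def\cF{{\mathcal F}}
\def\proj{{\mathsf P}}
\def\RF{{\sf RF}}
\def\NT{{\sf NT}}
\def\sT{{\mathsf T}}
\def\op{{\rm op}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the polynomial staircase\\ for linearized neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linearized two-layer neural networks with inputs uniform on the sphere in dimension $d$. Ghorbani, Mei, Misiakiewicz and Montanari showed that their risk follows a staircase. With between $d^{\ell+\delta}$ and $d^{\ell+1-\delta}$ neurons, the random features model captures exactly the part of the target of degree at most $\ell$, and the neural tangent model the part of degree at most $\ell+1$. With a number of samples in the same range, rotationally invariant kernel methods capture no more than degree $\ell$, and kernel ridge regression attains this limit.

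We give a short proof of all these results. For the approximation theorems, we average the projection onto the model over rotations. This turns the lower bounds into a parameter count and reduces the upper bounds to one monomial in each degree. For kernel ridge regression, we control the high-degree part of the kernel matrix by cutting closed walks at their returns to one vertex, and inducting on the sample size. This replaces the graph enumeration of the original proof, and the decoupling and noncommutative Khintchine inequalities of later ones. A single normal equation then gives the risk.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\bx=(x_1,\dots,x_d)$ be uniform on the sphere $\S\subset\R^d$ of radius $\sqrt d$, and let $f_d\in L^2=L^2(\S)$ be a function that we wish to predict. The risk of a predictor $\hat f$ is $\|f_d-\hat f\|^2=\E_\bx[(f_d(\bx)-\hat f(\bx))^2]$. We ask how small it can be made when $d$ is large and the number of neurons, or of samples, grows as a power of $d$.

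\subsection{Background}

Let $W=(\bw_1,\dots,\bw_N)$ be independent uniform unit vectors in $\R^d$. Differentiating the network $\sum_i a_i\sigma(\<\bw_i,\bx\>)$ in its second-layer or first-layer weights produces two linear spaces,
\begin{align*}
\cF_\RF(W)&=\spn\big\{\sigma(\<\bw_i,\cdot\>):\ i\le N\big\},\\
\cF_\NT(W)&=\spn\big\{\<a,\cdot\>\,\sigma'(\<\bw_i,\cdot\>):\ i\le N,\ a\in\R^d\big\}.
\end{align*}
These are the random features model \cite{RR08} and the neural tangent model \cite{JGH18}. As $N\to\infty$, ridge regression in either space becomes kernel ridge regression (KRR) with a rotationally invariant kernel.

Write $\proj_{\le\ell}$ for the orthogonal projection onto polynomials of degree at most $\ell$, and $\proj_{>\ell}=I-\proj_{\le\ell}$. Ghorbani, Mei, Misiakiewicz and Montanari \cite{GMMM21} determined the risk of these methods for each individual target. Up to vanishing errors it is $\|\proj_{>\ell}f_d\|^2$, provided that the number of parameters ($N$ for \RF, $Nd$ for \NT) or of samples (for KRR) lies between $d^{\ell+\delta}$ and $d^{\ell+1-\delta}$.

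This result consists of Theorems 1--4 of \cite{GMMM21}. We prove all four and keep their numbering. Our only outside inputs are textbook facts about spherical harmonics and Hermite polynomials, listed in Section~\ref{sec:background}, and the Golden--Thompson inequality.

\subsection{A parenthesis on existing proofs}\label{sec:paren}

The original proof rests on three long computations.
\begin{itemize}
\item[$(i)$] Gram matrices of Gegenbauer polynomials are shown to be close to the identity, by classifying closed walks and reducing their multigraphs to skeletons.
\item[$(ii)$] For \NT, the least eigenvalue of an $Nd\times Nd$ block matrix is bounded below, under a genericity condition on $\sigma$.
\item[$(iii)$] The risk of KRR is expanded into five random terms, which are estimated with the help of block matrix inversions.
\end{itemize}

Later work offers shortcuts. Mei, Misiakiewicz and Montanari \cite{MMM22} replaced $(i)$ by decoupling and matrix concentration. The simplest proof of $(i)$ that we know is due to Kaushik, Romberg and Muthukumar \cite{KRM25}. It combines a decoupling inequality for $U$-statistics with the noncommutative Khintchine inequality. These arguments cover more general kernels than ours, and that of \cite{KRM25} is sharp up to logarithms. The theorems of \cite{GMMM21} need less, and we show that an elementary recursion is enough.

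For lower bounds, it is known that Schur's lemma controls the mean projection onto an invariant random subspace; see Abedsoltan, Boix-Adser\`a, Kalogiannis and Belkin \cite[Lemma 18]{ABKB26}, who apply it to kernel methods. We claim no novelty for this device. We use it to dispose of $(ii)$, and also to shorten the upper bounds.

Concerning $(iii)$, McRae, Karnik, Davenport and Muthukumar \cite{MKDM22} derive bias and variance bounds by linear algebra from two matrix hypotheses much like ours. Their theorems are stated for targets in the low-frequency subspace. Here the target is an arbitrary element of $L^2$.

\subsection{Summary of main results}

\begin{description}
\item[Approximation error of \RF\ and \NT.] No kernel matrix appears in our proof. The mean risk is the same for all unit-norm spherical harmonics of a given degree. Counting parameters gives the lower bounds, for every activation and all $N=o(d^{\ell+1})$. The upper bounds need only be checked on $x_1x_2\cdots x_k$. For this target, the \NT\ construction is the \RF\ construction multiplied by one coordinate.

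\item[The kernel matrix.] Let $\Delta$ be the normalized off-diagonal part of the high-degree kernel matrix. We bound $\E\tr\Delta^{2r}$ for $n$ points by half of the same quantity for $n-1$ points, plus a small term (Proposition~\ref{prop:gram}). All degrees are treated together, and the tools are the inequalities of H\"older and Jensen.

\item[Generalization error of KRR.] We show that the fitted function is close to $\proj_{\le\ell}f_d$ in $L^2$. The label noise and the high-degree part of the target enter as one residual in one linear equation, Eq.~\eqref{eq:normal}. No bias--variance expansion is needed.
\end{description}

Two edge cases in the statements of \cite{GMMM21} need a correction. Remarks~\ref{rem:zero} and~\ref{rem:diag} describe them and give counterexamples.

\section{Approximation error of linearized neural networks}

For ${\sf M}\in\{\RF,\NT\}$, let $R_{\sf M}(f,W)=\inf_{g\in\cF_{\sf M}(W)}\|f-g\|^2$. Throughout, $\ell\ge0$ is a fixed integer, $d\to\infty$, and $f_d\in L^2$ is an arbitrary deterministic sequence. An event holds \emph{with high probability} if its probability tends to one.

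We write $Q_k$ for the Gegenbauer polynomial of degree $k$ on $[-1,1]$, with $Q_k(1)=1$, and $B_k$ for the dimension of the space of spherical harmonics of degree $k$. Both depend on $d$. The Gegenbauer and Hermite coefficients of $g:\R\to\R$ are
\[
\lambda_k(g)=\E\big[g(x_1)Q_k(x_1/\sqrt d)\big],\qquad \mu_k(g)=\E\big[g(G)\,{\rm He}_k(G)\big],\quad G\sim{\sf N}(0,1).
\]

\subsection{Approximation error of random features models}

\begin{assumption}[\RF\ at level $\ell$]\label{ass:RF}
The activation $\sigma=\sigma_d$ may depend on $d$.
\begin{itemize}
\item[(a)] $\|\sigma\|^2:=\E[\sigma(x_1)^2]$ is finite.
\item[(b)] $\liminf_{d\to\infty}\ d^\ell\min_{k\le\ell}\lambda_k(\sigma)^2/\|\sigma\|^2>0$.
\end{itemize}
\end{assumption}

\begin{theorem}[Risk of \RF]\label{thm:RF}
Let Assumption~\ref{ass:RF}.(a) hold and fix $\eps>0$.
\begin{itemize}
\item[(a)] If $N=o(d^{\ell+1})$, then with high probability
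\[
\big|R_\RF(f_d,W)-R_\RF(\proj_{\le\ell}f_d,W)-\|\proj_{>\ell}f_d\|^2\big|\le\eps\|f_d\|\,\|\proj_{>\ell}f_d\|.
\]
\item[(b)] If $N=\omega(d^\ell)$ and Assumption~\ref{ass:RF}.(b) holds, then with high probability
\[
R_\RF(\proj_{\le\ell}f_d,W)\le\eps\|\proj_{\le\ell}f_d\|^2.
\]
\end{itemize}
\end{theorem}

Part (a) is proved in Section~\ref{sec:lower} and part (b) in Section~\ref{sec:upper}. In \cite{GMMM21}, part (a) requires $N\le d^{\ell+1-\delta_d}$ with $\delta_d^2\log d\to\infty$, which is a stronger condition.

\subsection{Approximation error of neural tangent models}

\begin{assumption}[\NT\ at level $\ell$]\label{ass:NT}
The activation $\sigma$ does not depend on $d$.
\begin{itemize}
\item[(a)] It has a weak derivative with $\sigma'(u)^2\le c_0\exp(c_1u^2/2)$, for some constants $c_0$ and $c_1<1$.
\item[(b)] $\mu_k(\sigma)\ne0$ for $1\le k\le\max(\ell+1,2)$.
\end{itemize}
\end{assumption}

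\begin{theorem}[Risk of \NT]\label{thm:NT}
Let Assumption~\ref{ass:NT}.(a) hold and fix $\eps>0$.
\begin{itemize}
\item[(a)] If $N=o(d^{\ell+1})$, then with high probability
\[
\big|R_\NT(f_d,W)-R_\NT(\proj_{\le\ell+1}f_d,W)-\|\proj_{>\ell+1}f_d\|^2\big|\le\eps\|f_d\|\,\|\proj_{>\ell+1}f_d\|.
\]
\item[(b)] If $N=\omega(d^\ell)$ and Assumption~\ref{ass:NT}.(b) holds, then with high probability
\[
R_\NT(\proj_{\le\ell+1}f_d,W)\le\eps\|\proj_{\le\ell+1}f_d\|^2.
\]
\end{itemize}
\end{theorem}

The proofs are again in Sections~\ref{sec:lower} and~\ref{sec:upper}. Part (a) drops the genericity condition of \cite[Assumption 2.(b)]{GMMM21}. Its proof uses only that $\sigma'(x_1)$ is square integrable.

\begin{remark}\label{rem:zero}
For part (b), \cite{GMMM21} assumes $\mu_k(\sigma)\ne0$ for $0\le k\le\ell+1$. This implies our condition whenever $\ell\ge1$. At $\ell=0$ it is not sufficient: $\sigma(u)=1+u$ satisfies it, but then $\cF_\NT$ consists of linear forms and the target $f_d=1$ has risk $1$. The condition $\mu_2(\sigma)\ne0$ repairs this case. We use it there only to fit the constant term.
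\end{remark}

\section{Generalization error of kernel methods}

We now observe $y_i=f_d(\bx_i)+\eps_i$ for $i\le n$. The points $X=(\bx_1,\dots,\bx_n)$ are uniform on $\S$, the errors $\eps_i$ are ${\sf N}(0,\tau^2)$, and all are independent. The kernel is $h_d(\<\bx,\bx'\>/d)$, where $\E[h_d(x_1/\sqrt d)^2]<\infty$.

\subsection{Lower bound for general kernel methods}

By the representer theorem, a kernel method outputs an element of $\cF_H(X)=\spn\{h_d(\<\bx_i,\cdot\>/d):i\le n\}$. Its risk is therefore at least $R_H(f_d,X)=\inf_{g\in\cF_H(X)}\|f_d-g\|^2$.

\begin{theorem}\label{thm:kernel}
If $n=o(d^{\ell+1})$, then for each $\eps>0$, with high probability
\[
\big|R_H(f_d,X)-R_H(\proj_{\le\ell}f_d,X)-\|\proj_{>\ell}f_d\|^2\big|\le\eps\|f_d\|\,\|\proj_{>\ell}f_d\|.
\]
\end{theorem}

This is proved together with the other lower bounds in Section~\ref{sec:lower}.

\subsection{Upper bound for kernel ridge regression}

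With $H=(h_d(\<\bx_i,\bx_j\>/d))_{i,j\le n}$ and $y=(y_i)_{i\le n}$, the KRR estimator is
\[
\hat f_\lambda=\sum_{i=1}^n a_i\,h_d(\<\bx_i,\cdot\>/d),\qquad a=(H+\lambda I)^{-1}y.
\]
Define
\[
\xi_k=\E\big[h_d(x_1/\sqrt d)\,Q_k(x_1/\sqrt d)\big],\qquad
\kappa=\sum_{k>\ell}\xi_kB_k,\qquad
\lambda_*=d^\ell\min_{k\le\ell}\xi_k.
\]
For a kernel with zero mean ($\xi_0=0$) and $\ell\ge1$, we assume that $f_d$ is centered, and take the minimum over $1\le k\le\ell$.

\begin{assumption}[KRR at level $\ell$]\label{ass:KRR}\leavevmode
\begin{itemize}
\item[(a)] The kernel is positive semidefinite, so that $\xi_k\ge0$, and $h_d(1)=\sum_k\xi_kB_k$.
\item[(b)] There is a constant $c>0$ such that $\lambda_*\ge c\kappa$ for all $d$.
\end{itemize}
\end{assumption}

\begin{theorem}[Risk of KRR]\label{thm:KRR}
Let Assumption~\ref{ass:KRR} hold. Suppose that $n=\omega(d^\ell\log d)$ and $n=O(d^{\ell+1-\delta})$ for some $\delta>0$. Then for each $\eps>0$, with high probability, all $\lambda\in(0,\lambda_*)$ satisfy
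\[
\big|\,\|f_d-\hat f_\lambda\|^2-\|\proj_{>\ell}f_d\|^2\big|\le\eps\big(\|f_d\|^2+\tau^2\big).
\]
\end{theorem}

The proof is in Section~\ref{sec:KRR}.

\begin{remark}\label{rem:diag}
The identity in Assumption~\ref{ass:KRR}.(a) says that the Gegenbauer expansion of $h_d$ is valid at $t=1$. It holds for every continuous positive semidefinite kernel \cite{Sch42}. It is not listed in \cite{GMMM21}, but the proof there uses it, and it cannot simply be omitted. Adding $M\cdot{\bf 1}\{t=1\}$ to $h_d(t)$ changes no $\xi_k$ and adds $M$ to the ridge, so a large $M$ drives the estimator to zero.
\end{remark}

\section{Further related work}

Lower bounds for linear methods by counting dimensions go back at least to Barron \cite[Lemma 6]{Bar93}. They were developed for random features and kernels in \cite{KMS20,HSSV21,ABM22}; Hsu \cite{Hsu25} gives a concise account. The basic form of the argument bounds the risk on average over a family of targets, and symmetry makes the bound hold for each target, as in \cite{ABKB26}. The trace inequality in Lemma~\ref{lem:avg} is also close to the conservation law of Simon, Dickens, Karkada and DeWeese \cite{SDKD23}. The sampling step in our upper bounds is Maurey's \cite{Pis81}, and is used in \cite{GMMM21} as well.

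The splitting of the kernel matrix into a low-rank part and a near multiple of the identity is taken from \cite{GMMM21}; see \cite{MM23} for a survey. Lu and Yau \cite{LY22} give a somewhat simplified version of the skeleton argument. In the decoupling proofs \cite{Ver12,MMM22,KRM25}, the estimate closes because the conditional covariance of a column is dominated by the Gram matrix itself. We borrow this observation, in the form of Eq.~\eqref{eq:dom}. Cutting a walk at its returns to the origin is a classical device, and Lemma~\ref{lem:low} is an instance of the method of Ahlswede and Winter \cite{AW02}.

What appears to be new is the proof of Proposition~\ref{prop:gram}, the reduction of the \NT\ upper bound to a single monomial, and the treatment of a general $L^2$ target through Eq.~\eqref{eq:normal}.

\section{Technical background}\label{sec:background}

\subsection{Spherical harmonics}

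Take $d\ge4$. Let $V_k\subset L^2$ consist of the homogeneous harmonic polynomials of degree $k$. Let $\proj_k$ be the projection onto $V_k$, and $(Y_{kj})_{j\le B_k}$ an orthonormal basis. We use four standard facts \cite[Chapter 1]{DX13}.
\begin{itemize}
\item[(H1)] $L^2=\bigoplus_kV_k$ and $\proj_{\le\ell}=\sum_{k\le\ell}\proj_k$. The dimension $B_k$ is nondecreasing in $k$, and $B_k\sim d^k/k!$ for fixed $k$.
\item[(H2)] The $V_k$ are irreducible and pairwise inequivalent under the orthogonal group. By Schur's lemma, a bounded self-adjoint operator on $L^2$ that commutes with this group acts as a scalar on each $V_k$.
\item[(H3)] (Addition formula.) $\sum_jY_{kj}(\bx)Y_{kj}(\bx')=B_kQ_k(\<\bx,\bx'\>/d)$.
\item[(H4)] (Funk--Hecke formula.) If $\E[g(x_1)^2]<\infty$ and $\bw$ is a uniform unit vector, then
\[
\E_\bw\big[g(\<\bw,\bx\>)\,Y(\sqrt d\,\bw)\big]=\lambda_k(g)\,Y(\bx)\qquad\text{for all }Y\in V_k,\ \bx\in\S.
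\]
\end{itemize}

\subsection{Gegenbauer polynomials}

Put $z=(x_1+{\rm i}x_2)/\sqrt d$, so that $|z|\le1$. The real and imaginary parts of $z^k$ lie in $V_k$. Taking $Y=z^k$ and $\bx=\sqrt d\,\be_1$ in (H4) gives $\lambda_k(g)=\E[g(x_1)z^k]$ for every $g$. Equivalently, we have Laplace's formula
\begin{equation}\label{eq:laplace}
Q_k(x_1/\sqrt d)=\E[z^k\mid x_1].
\end{equation}
In particular $|Q_k|\le1$ on $[-1,1]$.

\subsection{Hermite polynomials}

The density of $(x_1,x_2)$ at $u\in\R^2$ is $\frac{d-2}{2\pi d}(1-|u|^2/d)_+^{(d-4)/2}$. It converges to the standard Gaussian density and is at most $\exp(-\frac{d-4}{2d}|u|^2)$. Let $G_1,G_2$ be independent standard Gaussians. By dominated convergence,
\begin{equation}\label{eq:dct}
\E\,\varphi(x_1,x_2)\to\E\,\varphi(G_1,G_2)\qquad\text{if }|\varphi(u)|\le Ce^{\gamma|u|^2/2}\text{ for some }\gamma<1.
\end{equation}
Recall that ${\rm He}_k(u)=\E(u+{\rm i}G_2)^k$. Under Assumption~\ref{ass:NT}.(a), it follows that
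\begin{equation}\label{eq:hermite}
d^{k/2}\lambda_k(\sigma')=\E\big[\sigma'(x_1)(x_1+{\rm i}x_2)^k\big]\to\mu_k(\sigma')=\mu_{k+1}(\sigma),
\end{equation}
where the last equality is Gaussian integration by parts.

\subsection{Notations}

We write $\|\cdot\|$ for the $L^2$ norm of a function, $|\cdot|$ for the Euclidean norm of a vector, and $\|\cdot\|_\op$ for the operator norm. The symbols $O_\P$ and $o_\P$ refer to bounds in probability. All estimates are for $d$ sufficiently large.

\section{Proof of Theorems \ref{thm:RF}.(a), \ref{thm:NT}.(a) and \ref{thm:kernel}: lower bounds}\label{sec:lower}

Let $\cF$ be one of $\cF_\RF(W)$, $\cF_\NT(W)$, $\cF_H(X)$. Its dimension is at most $p=N$, $Nd$, $n$ respectively. Let $\Pi$ be the orthogonal projection onto $\cF$, so that the corresponding risk is $R(f)=\|f\|^2-\|\Pi f\|^2$.

\begin{lemma}\label{lem:avg}
There are numbers $\alpha_k\in[0,1]$ with $\sum_k\alpha_kB_k\le p$ such that
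\[
\E\|\Pi f\|^2=\sum_k\alpha_k\|\proj_kf\|^2\qquad\text{for all }f\in L^2.
\]
\end{lemma}

\begin{proof}
Applying an orthogonal transformation to the functions in $\cF$ amounts to applying it to the $\bw_i$ or the $\bx_i$. It therefore preserves the law of $\cF$, and so it commutes with $\E\Pi$. By (H2), $\E\Pi=\sum_k\alpha_k\proj_k$. Finally, $0\preceq\E\Pi\preceq I$ and $\sum_k\alpha_kB_k=\E\tr\Pi\le p$.
\end{proof}

Fix $m\ge0$, and write $f_\le=\proj_{\le m}f$ and $f_>=\proj_{>m}f$. Then
\[
R(f)-R(f_\le)-\|f_>\|^2=\|\Pi f_\le\|^2-\|\Pi f\|^2=-\<\Pi f_>,\,f+f_\le\>.
\]
For $k>m$ we have $\alpha_k\le p/B_k\le p/B_{m+1}$. Hence $\E\|\Pi f_>\|^2\le(p/B_{m+1})\|f_>\|^2$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:lower}
\E\big|R(f)-R(f_\le)-\|f_>\|^2\big|\le2\sqrt{p/B_{m+1}}\;\|f\|\,\|f_>\|.
\end{equation}
Take $m=\ell$ for \RF\ and for kernels, and $m=\ell+1$ for \NT. In each case $p/B_{m+1}\to0$ by (H1). Markov's inequality proves the three statements. \qed

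\section{Proof of Theorems \ref{thm:RF}.(b) and \ref{thm:NT}.(b): upper bounds}\label{sec:upper}

By Lemma~\ref{lem:avg}, $\E R(f)=\sum_k(1-\alpha_k)\|\proj_kf\|^2$. By Markov's inequality, it is enough to show that $1-\alpha_k=O(d^\ell/N)$, for $k\le\ell$ in the \RF\ model and for $k\le\ell+1$ in the \NT\ model.

We may compute $1-\alpha_k$ on any nonzero element of $V_k$. We choose
\[
g_k(\bx)=x_1x_2\cdots x_k,\qquad g_0=1,\qquad\text{for which}\quad\|g_k\|^2=\prod_{j=0}^{k-1}\frac d{d+2j}\to1.
\]
Suppose that $g_k=\E_\bw\phi_\bw$, where $\phi_\bw$ belongs to the model with the single neuron $\bw$. Then $N^{-1}\sum_i\phi_{\bw_i}$ lies in $\cF$ and has mean $g_k$. Bounding its variance gives
\begin{equation}\label{eq:maurey}
1-\alpha_k=\frac{\E R(g_k)}{\|g_k\|^2}\le\frac{\E_\bw\|\phi_\bw\|^2}{N\|g_k\|^2}.
\end{equation}

\subsection{The \RF\ model}

By (H4) we can take $\phi_\bw(\bx)=g_k(\sqrt d\,\bw)\,\sigma(\<\bw,\bx\>)/\lambda_k(\sigma)$. Then \eqref{eq:maurey} and Assumption~\ref{ass:RF}.(b) give
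\[
1-\alpha_k\le\frac{\|\sigma\|^2}{N\lambda_k(\sigma)^2}=O(d^\ell/N).\tag*{\qed}
\]

\subsection{The \NT\ model}

Let $M=\E[(x_1^2+x_2^2)\,\sigma'(x_1)^2]$, which is $O(1)$ by \eqref{eq:dct}. For unit vectors $a$ and $\bw$, we can rotate so that $\bw=\be_1$ and $a\in\spn(\be_1,\be_2)$. This shows that $\|\<a,\cdot\>\,\sigma'(\<\bw,\cdot\>)\|^2\le M$.

For $1\le k\le\ell+1$, we have $g_k=x_kg_{k-1}$. By (H4), applied to $\sigma'$ and $g_{k-1}$, we can take
\[
\phi_\bw(\bx)=x_k\,\sigma'(\<\bw,\bx\>)\,\frac{g_{k-1}(\sqrt d\,\bw)}{\lambda_{k-1}(\sigma')}.
\]
Then $\E_\bw\|\phi_\bw\|^2\le M/\lambda_{k-1}(\sigma')^2$. This is $O(d^{k-1})$ by \eqref{eq:hermite}, because $\mu_k(\sigma)\ne0$.

For $k=0$, take $\phi_\bw(\bx)=\<\bw,\bx\>\,\sigma'(\<\bw,\bx\>)/\E[x_1\sigma'(x_1)]$, whose mean over $\bw$ is $1$. The denominator tends to $\mu_1(\sigma')=\mu_2(\sigma)\ne0$, so $\|\phi_\bw\|^2=O(1)$.

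In both cases \eqref{eq:maurey} gives $1-\alpha_k=O(d^\ell/N)$. \qed

\section{Proof of Theorem \ref{thm:KRR}: risk of KRR}\label{sec:KRR}

\subsection{Outline}

We need one estimate for the high degrees and one for the low degrees. We state them here, deduce the theorem, and then prove them.

For the high degrees, fix $m\ge1$ and let $q=\sum_{k\ge m}c_kQ_k$, with $c_k\ge0$ and $\sum_kc_k=1$. Define the $n\times n$ matrix $\Delta$ by
\[
\Delta_{ij}=q(\<\bx_i,\bx_j\>/d)\quad(i\ne j),\qquad\Delta_{ii}=0.
\]
By (H3), the matrices $K_k=(Q_k(\<\bx_i,\bx_j\>/d))_{i,j\le n}$ are positive semidefinite, and $\sum_kc_kK_k=I+\Delta$. Using (H3) again, and then $c_k/B_k\le1/B_m$, we get for any points $\bx_i$ and any $v\in\R^n$
\begin{equation}\label{eq:dom}
\Big\|\sum_iv_i\,q(\<\bx_i,\cdot\>/d)\Big\|^2=\sum_{k\ge m}\frac{c_k^2}{B_k}\,v^\sT K_kv\le\frac{v^\sT(I+\Delta)v}{B_m}.
\end{equation}

\begin{proposition}[High degrees]\label{prop:gram}
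For each integer $r\ge2$ there is a constant $C=C(m,r)$ such that
\[
\E\tr\Delta^{2r}\le C\,n\,(n/d^m)^r\qquad\text{for all }n\le d^m.
\]
In particular, if $n=O(d^{m-\delta})$, then choosing $r>m/\delta$ shows that $\|\Delta\|_\op=o_\P(1)$.
\end{proposition}

For the low degrees, let $\psi(\bx)\in\R^B$ list the harmonics $Y_{kj}(\bx)$ with $k\le\ell$. In the zero-mean case we leave out $k=0$. Then $B=O(d^\ell)$ and $\E\psi\psi^\sT=I$. By (H3), $|\psi(\bx)|^2=B$ for every $\bx$. Let $\Psi$ be the $n\times B$ matrix with rows $\psi(\bx_i)^\sT$.

\begin{lemma}[Low degrees]\label{lem:low}
We have $\Psi^\sT\Psi\succeq(n/2)I$ with probability at least $1-Be^{-n/(8B)}$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:KRR}}

\noindent{\bf Step 1. Splitting the kernel.}
By Assumption~\ref{ass:KRR}.(a), the series $\sum_k\xi_kB_kQ_k$ converges uniformly. It agrees with $h_d$ almost everywhere and at $t=1$, so we may replace $h_d$ by it. Then
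\[
h_d(\<\bx,\bx'\>/d)=\psi(\bx)^\sT\Lambda\,\psi(\bx')+\kappa\,q(\<\bx,\bx'\>/d).
\]
Here $\Lambda$ is diagonal, with entries $\xi_k\ge\lambda_*/d^\ell$, and $q$ is as above with $m=\ell+1$ and $c_k=\xi_kB_k/\kappa$. (If $\kappa=0$, take $q=Q_{\ell+1}$.) With $s=\kappa+\lambda$ and $\hat\beta=\Lambda\Psi^\sT a$, we obtain
\begin{equation}\label{eq:split}
H+\lambda I=\Psi\Lambda\Psi^\sT+sI+\kappa\Delta,\qquad
\hat f_\lambda=\<\hat\beta,\psi\>+\kappa\sum_ia_i\,q(\<\bx_i,\cdot\>/d).
\end{equation}
By Proposition~\ref{prop:gram} and Lemma~\ref{lem:low}, with high probability $\|\Delta\|_\op\le1/2$ and $\Psi^\sT\Psi\succeq(n/2)I$. We work on this event. On it $H+\lambda I\succeq(s/2)I$, so $\kappa|a|\le2|y|$.

\medskip\noindent{\bf Step 2. The high-degree part of the estimator.}
The last sum in \eqref{eq:split} is $\proj_{>\ell}\hat f_\lambda$. By \eqref{eq:dom},
\begin{equation}\label{eq:high}
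\|\proj_{>\ell}\hat f_\lambda\|^2\le\frac{3\kappa^2|a|^2}{2B_{\ell+1}}\le\frac{6|y|^2}{B_{\ell+1}}.
\end{equation}

\medskip\noindent{\bf Step 3. The low-degree part of the estimator.}
Write $\proj_{\le\ell}f_d=\<\beta,\psi\>$ and $y=\Psi\beta+\zeta$, where $\zeta_i=\proj_{>\ell}f_d(\bx_i)+\eps_i$. The equation defining $a$ reads $\Psi\hat\beta+sa+\kappa\Delta a=y$. Multiply it by $\Psi^\sT$ and use $\Psi^\sT a=\Lambda^{-1}\hat\beta$. With $A=\Psi^\sT\Psi+s\Lambda^{-1}$, this gives
\begin{equation}\label{eq:normal}
A(\hat\beta-\beta)=\Psi^\sT\zeta-s\Lambda^{-1}\beta-\kappa\Psi^\sT\Delta a.
\end{equation}
Since $A\succeq\Psi^\sT\Psi\succeq(n/2)I$, we have
\[
\|A^{-1}\Psi^\sT\|_\op^2=\|A^{-1}\Psi^\sT\Psi A^{-1}\|_\op\le\|A^{-1}\|_\op\le2/n.
\]
Also $\|s\Lambda^{-1}\|_\op\le(1+1/c)\,d^\ell$, by Assumption~\ref{ass:KRR}.(b) and $\lambda<\lambda_*$. Therefore
\begin{equation}\label{eq:lowpart}
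|\hat\beta-\beta|\le\frac{2|\Psi^\sT\zeta|}n+\frac{2(1+1/c)\,d^\ell}n\,|\beta|+\sqrt8\,\|\Delta\|_\op\frac{|y|}{\sqrt n}.
\end{equation}

\medskip\noindent{\bf Step 4. Conclusion.}
Let $\rho^2=\|f_d\|^2+\tau^2$. Then $|\beta|\le\rho$ and $\E|y|^2=n\rho^2$. The vectors $\zeta_i\psi(\bx_i)$ are independent and centered, so $\E|\Psi^\sT\zeta|^2=nB\,\E\zeta_1^2\le nB\rho^2$. Put $u=\hat f_\lambda-\proj_{\le\ell}f_d$. By \eqref{eq:high}, \eqref{eq:lowpart} and Markov's inequality,
\[
\|u\|\le\rho\cdot O_\P\Big(\sqrt{d^\ell/n}+\sqrt{n/d^{\ell+1}}+\|\Delta\|_\op\Big)=\rho\cdot o_\P(1).
\]
This is uniform in $\lambda$, since the right sides of \eqref{eq:high} and \eqref{eq:lowpart} do not involve $\lambda$. Finally $f_d-\hat f_\lambda=\proj_{>\ell}f_d-u$, so the risk differs from $\|\proj_{>\ell}f_d\|^2$ by at most $2\rho\|u\|+\|u\|^2$. \qed

\begin{remark}
By \eqref{eq:split}, the training error $\lambda^2|a|^2/n$ is at most $(1+o_\P(1))\big(\frac\lambda{\lambda+\kappa}\big)^2|y|^2/n$. This is the estimate behind \cite[Theorem 5]{GMMM21}.
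\end{remark}

\subsection{Proof of Proposition \ref{prop:gram}}

Let $T_n=\E\tr\Delta^{2r}$ and $\eta=n/d^m\le1$. Constants $C,C',\dots$ depend only on $m$ and $r$. For $n\ge2$, separate the first point by writing
\[
\Delta=\begin{pmatrix}0&b^\sT\\ b&D\end{pmatrix}.
\]
The block $D$ is the same matrix built from $\bx_2,\dots,\bx_n$, so $\E\tr D^{2r}=T_{n-1}$.

\medskip\noindent{\bf Step 1. Cutting walks at the first vertex.}
We claim that, deterministically,
\begin{equation}\label{eq:return}
(\Delta^{2r})_{11}\le4^r\,t^{2r},\qquad\text{where}\quad t^{2r}:=|b|^{2r}+|D^{r-1}b|^2.
\end{equation}
The left side is a sum over closed walks of length $2r$ that start at vertex $1$. Cut each walk at its returns to $1$. Pieces of length one have weight $\Delta_{11}=0$, and the pieces of length $j+2$ have total weight $b^\sT D^jb$. Hence
\[
(\Delta^{2r})_{11}=\sum_{(j_1+2)+\dots+(j_k+2)=2r}\ \prod_{i=1}^k b^\sT D^{j_i}b,
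\]
where $k\ge1$ and $j_1,\dots,j_k\ge0$ vary. There are at most $4^r$ terms, since $2r$ has $2^{2r-1}$ compositions. For $0\le j\le2r-2$, put $\theta=j/(2r-2)$. H\"older's inequality in an eigenbasis of $D$ gives
\[
|b^\sT D^jb|\le\big(|b|^2\big)^{1-\theta}\big(b^\sT D^{2r-2}b\big)^\theta\le t^{2(1-\theta)}\,t^{2r\theta}=t^{j+2}.
\]
Each product is thus at most $t^{2r}$, which proves \eqref{eq:return}.

\medskip\noindent{\bf Step 2. Averaging the two terms.}
Since $|z|\le1$, Laplace's formula \eqref{eq:laplace} gives $|Q_k(x_1/\sqrt d)|\le\E[|z|^m\mid x_1]$ for all $k\ge m$. The same bound holds for the convex combination $q$. Now $\Delta_{12}$ has the law of $q(x_1/\sqrt d)$. Applying Jensen's inequality twice, and then \eqref{eq:dct},
\[
\E|b|^{2r}\le n^r\,\E\Delta_{12}^{2r}\le n^r\,\E|z|^{2rm}=\eta^r\,\E(x_1^2+x_2^2)^{rm}\le C\eta^r.
\]
For the second term, condition on $\bx_2,\dots,\bx_n$. For these $n-1$ points, \eqref{eq:dom} says that $\E_{\bx_1}\<v,b\>^2\le v^\sT(I+D)v/B_m$. Summing over the rows $v$ of $D^{r-1}$ gives
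\[
\E_{\bx_1}|D^{r-1}b|^2\le\tr\big(D^{2r-2}+D^{2r-1}\big)/B_m.
\]

\medskip\noindent{\bf Step 3. Induction on $n$.}
By exchangeability, $T_n=n\,\E(\Delta^{2r})_{11}$. Since $n/B_m\le C\eta$, Steps 1 and 2 give
\[
T_n\le Cn\eta^r+C\eta\,\E\tr\big(D^{2r-2}+D^{2r-1}\big).
\]
For every real $u$,
\[
C\eta\,\big(u^{2r-2}+|u|^{2r-1}\big)\le\tfrac12u^{2r}+C'\eta^r.
\]
Indeed, for a large constant $L$, the first term on the right suffices when $|u|\ge L\sqrt\eta$, and the second suffices otherwise. Summing over the eigenvalues $u$ of $D$, we obtain
\[
T_n\le\tfrac12T_{n-1}+C''n\,(n/d^m)^r.
\]
The last term increases with $n$, and $T_1=0$. By induction, $T_n\le2C''n\,(n/d^m)^r$. \qed

\subsection{Proof of Lemma \ref{lem:low}}

The matrix $\psi\psi^\sT/B$ is an orthogonal projection with mean $I/B$. With $\gamma=1-e^{-1}$, it follows that $\E\exp(-\psi\psi^\sT/B)=(1-\gamma/B)I$. The Golden--Thompson inequality states that $\tr e^{S+S'}\le\tr(e^Se^{S'})$ for symmetric matrices $S,S'$ \cite[Section IX.3]{Bha97}. Use it to remove the independent summands of $\Psi^\sT\Psi=\sum_i\psi(\bx_i)\psi(\bx_i)^\sT$ one at a time. This gives
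\[
\E\tr e^{-\Psi^\sT\Psi/B}\le B(1-\gamma/B)^n\le Be^{-\gamma n/B}.
\]
If $\Psi^\sT\Psi$ has an eigenvalue below $n/2$, the trace exceeds $e^{-n/(2B)}$. Since $\gamma-1/2>1/8$, Markov's inequality completes the proof. \qed

\end{document}
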